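\documentclass[english,aps,amsmath,amssymb,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Exact joint weak value of arbitrary bounded observables at any coupling using flat probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joint weak values are usually read from the leading term of an expansion in the coupling. The known exact schemes for von Neumann probes require observables whose spectra are two-valued, or finite and known. In this paper, we show that a bound on the norm is all that is needed. If the overlap of the pointer with its displaced copy falls off linearly, as it does behind a slit, two fixed pointer modes carry the identity and the observable without higher order corrections. This gives the exact joint weak value of any number $N$ of bounded observables, commuting or not, for mixed pre- and post-selection and any strength of the coupling. The same value can be obtained exactly from a single pointer. We prove that no such spectrum-independent readout exists for Gaussian or qubit probes. We also prove that, for uncorrelated pointers of strength $c\le1/2$ and post-selection probability $p$, reaching an accuracy $\epsilon$ takes of order $1/(pc^N\epsilon^2)$ runs, and that our scheme attains this limit independently of the dimension and the spectra. As an application, we obtain the negative joint weak probability of the Hardy paradox from one pointer at every coupling.
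\end{abstract}
\maketitle

\section{Introduction}
The weak value of Aharonov, Albert and Vaidman \cite{aav} describes a quantum system between a preparation and a post-selection. For a product of observables it is called the joint weak value. This quantity is central to the analysis of the Hardy paradox \cite{hardy,aha02} and to the direct measurement of density matrices \cite{bamber}. Without post-selection it reduces to a temporal correlation function.

Let us recall how it is measured. The system is prepared in a state $\rho$, and each observable $A_j$ displaces its own pointer through a von Neumann coupling $gA_j\otimes P_j$. The system is then post-selected by an effect $0\le E\le\mathbb I$. If $W$ is the product of the observables, the joint weak value is
\begin{equation}
\label{w}
w=\frac{\Tr(EW\rho)}{p},\qquad p=\Tr(E\rho)>0 .
\end{equation}
It appears in the correlations between the pointers at the lowest nonvanishing order in $g$ \cite{resch,lundeen,mit}. The higher orders bias the result, while reducing $g$ reduces the signal. For $N$ observables, balancing the two generically costs of order $\epsilon^{-(N+2)}$ runs for an accuracy $\epsilon$ \cite{du}.

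Kumari, Pan and Panigrahi \cite{kpp} summed all orders for two commuting observables with $A^2=\mathbb I$ or $A^2=A$, using pure states and Gaussian or qubit probes. They also found that the displacement of one pointer depends on the joint weak value from the third order onwards. Other exact results for two-valued observables, including noncommuting ones, are given in Refs.~\cite{vallone,calderaro,dressel,chen}, and Andrei and Vedral \cite{andrei} identify protocols whose post-selection makes the pointer shift independent of $g$.

Two works go beyond two-valued spectra for general pre- and post-selection or general dynamics. Zhang, Wu and Chen \cite{zhang} construct exact pointer observables by inverting a matrix of displaced pointer states, one state for each eigenvalue. Du \cite{du} treats sequential Gaussian measurements of observables with finite spectra. That work shows that position readings cannot in general give unbiased temporal correlations, and removes the bias by randomly flipping the phases of individual eigenspaces. Both constructions need a finite, known spectrum, and their cost depends on it. For a single pointer, Martinez-Becerril \emph{et al.} \cite{martinez} give a scheme for two projectors that is valid to second order. There are also methods that replace the von Neumann coupling by a controlled application of the observable \cite{ogawa,dumavedral} or by a controlled swap \cite{chiribella}.

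The purpose of this paper is to remove the dependence on the spectrum while keeping the von Neumann coupling. We change only the initial shape of the pointer and the modes in which it is read. The resulting formulas are exact for all bounded observables, including those with unknown or continuous spectra, and for arbitrary overlap of the couplings in time. We obtain an equally general formula for a single pointer, and we determine the number of runs that any choice of uncorrelated pointers requires.

Some ingredients have precedents. Reading a joint weak value through a product of lowering operators is due to Lundeen and Resch \cite{lundeen}, and adapting the readout to the coupling is the idea of Ref.~\cite{zhang}. Square pointers, and pointers repeated with a geometric envelope, were studied for two-valued observables by Silva \emph{et al.} \cite{silva}. Writing a linear function on an interval as a superposition of exponentials underlies the interpolation formula of Boas \cite{boas}, which is used in shift rules \cite{theis}; related expansions are used in block encodings \cite{brearley}.

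The paper is organized as follows. In Section II we derive the exact joint weak value with one pointer for each observable, and in Section III with a single pointer. In Section IV we prove the optimality statements. Section V treats the Hardy paradox and Section VI gives a summary. Two longer proofs are placed in the appendices.

\section{Joint weak value using flat probe states}
We work in the interaction picture of the system, which may be infinite dimensional and may include its environment. As usual the pointers have no free evolution, and $\hbar=1$. For $0\le t\le T$ the interaction is
\begin{equation}
\label{H}
H(t)=g\sum_{j=1}^N h_j(t)\,A_j(t)\otimes P_j .
\end{equation}
The $A_j(t)$ are Hermitian and strongly continuous in $t$, in units such that $\|A_j(t)\|\le1$. The switching functions $h_j\ge0$ are bounded and have unit integral. The $P_j$ are commuting self-adjoint pointer operators, and $U$ denotes the resulting unitary.

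For a subset $S\subseteq\{1,\dots,N\}$ define the time-ordered product
\begin{equation}
\label{WS}
W_S=\int \mathcal T\prod_{j\in S}A_j(t_j)\,h_j(t_j)\,dt_j ,
\end{equation}
with $W_\emptyset=\mathbb I$ and $W=W_{\{1,\dots,N\}}$. For static commuting observables $W$ is the ordinary product. For successive impulsive couplings it is $A_N\cdots A_1$, and for static observables with identical switching functions it is the symmetrized product. Our aim is to obtain $w$ of Eq.~(\ref{w}) in all these cases.

\subsection{The flat pointer and its two modes}
For a pointer state $|\phi\rangle$, write $|\phi_a\rangle=e^{-igaP}|\phi\rangle$. We call the pointer \emph{flat}, with strength $0<c<1$, if
\begin{equation}
\label{flat}
\langle\phi_b|\phi_a\rangle=1-c\,|a-b|\qquad(-1\le a,b\le1).
\end{equation}
The simplest example is a slit, $\phi(x)=\ell^{-1/2}$ for $|x|\le\ell/2$ and zero elsewhere. For $\ell\ge2g$ it is flat with $c=g/\ell$. This runs from the weak limit up to $c=1/2$, where the eigenvalues $\pm1$ are perfectly resolved.

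Every $0<c<1$ is realized, for any $g$, by the staircase
\begin{equation}
\phi(x)=\sqrt{\frac{1-r^2}{2g}}\;r^{n},\quad 2gn\le x<2g(n+1),
\end{equation}
where $n=0,1,\dots$ and $r=1-2c$. Indeed, its overlap with a copy displaced by $gd$, $0\le d\le2$, is $(1-d/2)+rd/2=1-cd$.

We now introduce the two modes
\begin{equation}
\label{modes}
|e_0\rangle=\frac{|\phi_1\rangle+|\phi_{-1}\rangle}{2\sqrt{1-c}},\qquad
|e_1\rangle=\frac{|\phi_1\rangle-|\phi_{-1}\rangle}{2\sqrt c}.
\end{equation}
By Eq.~(\ref{flat}) they are orthonormal, and $\langle\phi_{\pm1}|\phi_a\rangle=1-c\pm ca$. Hence
\begin{equation}
\label{linear}
\langle e_0|\phi_a\rangle=\sqrt{1-c},\qquad
\langle e_1|\phi_a\rangle=\sqrt c\,a
\end{equation}
for \emph{every} $a\in[-1,1]$. All the nonlinear dependence on $a$ lies in modes orthogonal to these two.

\subsection{Joint weak value of arbitrary observables}
For noncommuting observables the pointers are not simply displaced by eigenvalues. They still cannot move further than $g$, and this is enough to use Eq.~(\ref{linear}).

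To make this precise, let $U(\bm k)$ be the system propagator obtained by replacing each $P_j$ in Eq.~(\ref{H}) by a number $k_j$. Suppose that two pointer vectors $|u\rangle$ and $|\Phi\rangle$ satisfy
\begin{equation}
\label{hyp}
\langle u|e^{-ig\bm a\cdot\bm P}|\Phi\rangle=R(\bm a)\quad\text{for all }\bm a\in[-1,1]^N,
\end{equation}
where $R$ is a polynomial. We prove in Appendix A that the system operator $\langle u|U|\Phi\rangle$ is then
\begin{equation}
\label{rule}
\langle u|U|\Phi\rangle=R\!\left(\frac ig\,\partial_{\bm k}\right)U(\bm k)\Big|_{\bm k=0}.
\end{equation}
In the Dyson series of $U(\bm k)$, the coefficient of $\prod_{j\in S}k_j$ is $(-ig)^{|S|}W_S$. Thus Eq.~(\ref{rule}) replaces the monomial $\prod_{j\in S}a_j$ by $W_S$.

Now take $N$ uncorrelated flat pointers, $|\Phi\rangle=|\phi\rangle^{\otimes N}$. Let $|S\rangle$ be the product state with $e_1$ on the pointers in $S$ and $e_0$ on the others. By Eq.~(\ref{linear}), Eq.~(\ref{hyp}) holds with a single monomial, and we obtain
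\begin{equation}
\label{main}
\langle S|U|\Phi\rangle=c^{|S|/2}(1-c)^{(N-|S|)/2}\,W_S .
\end{equation}
This is our first main result. It has the form of the lowest order theory, but it holds at every coupling.

The unnormalized post-selected pointer state is
\begin{equation}
\sigma=\Tr_{\rm sys}\big[E\,U(\rho\otimes|\Phi\rangle\langle\Phi|)U^\dagger\big].
\end{equation}
Write $|\bm 0\rangle=|e_0\rangle^{\otimes N}$ and $|\bm 1\rangle=|e_1\rangle^{\otimes N}$. Equation (\ref{main}) gives
\begin{align}
\label{elements}
\langle\bm0|\sigma|\bm0\rangle&=(1-c)^N p,\nonumber\\
\langle\bm1|\sigma|\bm0\rangle&=[c(1-c)]^{N/2}\,p\,w .
\end{align}
On each pointer define the observables $\Pi=|e_0\rangle\langle e_0|$, $X$ and $Y$, with $X+iY=2|e_0\rangle\langle e_1|$. Both $X$ and $Y$ have outcomes $0,\pm1$. Denoting post-selected averages by $\langle\cdot\rangle_f$, we have
\begin{equation}
\label{readout}
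w=\left(\frac{1-c}{4c}\right)^{N/2}
\frac{\big\langle\prod_j(X_j+iY_j)\big\rangle_f}{\big\langle\prod_j\Pi_j\big\rangle_f}.
\end{equation}
In particular, for two observables,
\begin{align}
\label{two}
\Re\,w&=\frac{1-c}{4c}\,\frac{\langle X_1X_2-Y_1Y_2\rangle_f}{\langle\Pi_1\Pi_2\rangle_f},\nonumber\\
\Im\,w&=\frac{1-c}{4c}\,\frac{\langle X_1Y_2+Y_1X_2\rangle_f}{\langle\Pi_1\Pi_2\rangle_f}.
\end{align}
Only local measurements of the pointers enter, and they do not depend on the system. In contrast to Refs.~\cite{resch,kpp}, no single weak values have to be supplied from other experiments.

\subsection{Temporal correlations}
Let the couplings be impulsive and successive, and let $E=\mathbb I$. By Eq.~(\ref{main}) with $N=1$, measuring $X$ or $Y$ on one pointer and weighting by the outcome applies to the system the map
\begin{align}
X:&\quad\rho\mapsto\sqrt{4c(1-c)}\;\tfrac12\{A,\rho\},\nonumber\\
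Y:&\quad\rho\mapsto\sqrt{4c(1-c)}\;\tfrac{1}{2i}[A,\rho].
\end{align}
Therefore the product of the $N$ outcomes, divided by $[4c(1-c)]^{N/2}$, is an unbiased estimator of the corresponding nested commutator and anticommutator correlation. These are the correlations considered in Ref.~\cite{du}. For a slit of width $2g$ the estimator takes the values $0,\pm1$, so its variance is at most one for any $N$, any spectra and any dynamics.

No estimator has a smaller worst-case variance over this class. To see this, take anticommutators with $A_1=\sigma_z$ and all other $A_j=\mathbb I$. An unbiased estimator has mean $\pm1$ on the two eigenstates, and hence variance at least one on their equal mixture.

For example, for the spin component $A=J_z/J$, Gaussian position readings are biased for $J\ge3/2$, and the remedy of Ref.~\cite{du} has one phase-flip branch for each eigenvalue. Here the same slit and the same readout serve for all $J$, with no control applied to the system.

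\section{Joint weak value from a single pointer}
In the single-pointer effect of Ref.~\cite{kpp}, two pointers are coupled and one is ignored. This has an intrinsic limitation. If the ignored pointer has a symmetric momentum distribution, the state of the other is unchanged by $A_2\to-A_2$, whereas $w$ changes sign. When the weak value of $A_2$ vanishes, knowing the single weak values does not remove the ambiguity.

We therefore couple all the observables to the \emph{same} flat pointer, as was done with a Gaussian in Ref.~\cite{martinez}. In each run we draw independent uniform signs $s_j=\pm1$ and put
\begin{equation}
P_j=s_jP/N
\end{equation}
in Eq.~(\ref{H}). Call the resulting unitary $U_{\bm s}$. The total displacement is at most $g$, so Eqs.~(\ref{linear}) and (\ref{rule}) give
\begin{equation}
\label{single0}
\langle e_0|U_{\bm s}|\phi\rangle=\sqrt{1-c}\;\mathbb I .
\end{equation}

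Next we need a mode whose amplitude is a polynomial of degree $N$ in the displacement. With $L_{N-1}$ the Legendre polynomial, define
\begin{equation}
\label{eN}
|e_N\rangle=\sqrt{\frac{2N-1}{4c}}\int_{-1}^1L_{N-1}(b)\,d|\phi_b\rangle .
\end{equation}
Here $\int L\,d\phi_b$ means $L(1)\phi_1-L(-1)\phi_{-1}-\int L'(b)\phi_b\,db$. For $N=1$ this agrees with Eq.~(\ref{modes}). For a slit, $e_N(x)$ equals $\pm\sqrt{(2N-1)/4g}\,L_{N-1}(b)$ on the two edges $x=\pm\ell/2+gb$, $|b|\le1$, and vanishes elsewhere.

Using Eq.~(\ref{flat}), we find for $|a|\le1$
\begin{align}
\label{FN}
\langle e_N|\phi_a\rangle&=\sqrt{(2N-1)c}\;F_N(a),\nonumber\\
F_N(a)&=\tfrac12\int_{-1}^1L_{N-1}(b)\,{\rm sgn}(a-b)\,db .
\end{align}
Since $F_N'=L_{N-1}$, the function $F_N$ is a polynomial of degree $N$, with $N$th derivative $(2N-3)!!$, where $(-1)!!=1$. Inserting Eq.~(\ref{FN}) in Eq.~(\ref{eN}) gives
$\langle e_N|e_N\rangle=\frac{2N-1}{2}\int L_{N-1}^2=1$. Also $\langle e_0|e_N\rangle=0$, because $\langle e_0|\phi_b\rangle$ is constant.

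Equation (\ref{hyp}) now holds with $R$ proportional to $F_N(\bm s\cdot\bm a/N)$. Multiply by $s_1\cdots s_N$ and average over the signs, which we denote by a bar. Only monomials that are odd in every $a_j$ survive. As the degree is $N$, there is just one of them, and
\begin{equation}
\overline{s_1\cdots s_N\,F_N(\bm s\cdot\bm a/N)}=\frac{(2N-3)!!}{N^N}\,a_1\cdots a_N .
\end{equation}
By Eq.~(\ref{rule}) and its linearity in $R$,
\begin{align}
\label{singleN}
&\overline{s_1\cdots s_N\langle e_N|U_{\bm s}|\phi\rangle}=\sqrt c\,\kappa_N W,\nonumber\\
&\kappa_N=\frac{\sqrt{2N-1}\,(2N-3)!!}{N^N}.
\end{align}
Define $X',Y'$ by $X'+iY'=2|e_0\rangle\langle e_N|$. Combining Eqs.~(\ref{single0}) and (\ref{singleN}), we arrive at our second main result,
\begin{equation}
\label{singlew}
w=\frac1{\kappa_N}\sqrt{\frac{1-c}{4c}}\;\;
\overline{s_1\cdots s_N\,\frac{\langle X'+iY'\rangle_{f,\bm s}}{\langle\Pi\rangle_{f,\bm s}}}\,.
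\end{equation}

Thus one pointer gives the real and imaginary parts of the $N$-fold joint weak value, exactly and with no auxiliary data. At weak coupling the signal is of order $\sqrt c$ for every $N$, to be compared with $c^{N/2}$ in Eq.~(\ref{elements}). We have $\kappa_2=\sqrt3/4$ and $\kappa_3=\sqrt5/9$, and Stirling's formula gives $\kappa_N^{-2}\sim N(e^2/4)^N$. Also $\kappa_N\le1$, since $(2N-3)!!\le N^{N-1}$ and $\sqrt{2N-1}\le N$.

Sharp edges are not needed in either scheme. Take a slit and modes designed for a coupling $g'>g$. Convolve the slit with a smooth even probability density supported in $|x|\le g'-g$, and normalize. The new pointer has finite moments of momentum of all orders. Its mode amplitudes are averages of the old polynomials within their range of validity. They are therefore polynomials of the same degrees, and the one for $e_1$ remains odd. Equations (\ref{readout}) and (\ref{singlew}) remain exact, with $c=g'/\ell$ and an extra factor $(g'/g)^N$ on the right.

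\section{Optimality of the flat probe}
To compare different probes we need a common measure of strength. For any pointer we take
\begin{equation}
\label{c}
c=\langle\phi|\sin^2(gP)|\phi\rangle=\tfrac14\|\phi_1-\phi_{-1}\|^2 .
\end{equation}
This is the probability that coupling to $\sigma_z$ flips a qubit from $|+\rangle$ to $|-\rangle$. For a flat pointer it agrees with Eq.~(\ref{flat}). Moreover, a flat pointer disturbs no other observable or state more than this, because $\sqrt{1-c}\,\mathbb I$ is one of its Kraus operators. By Eq.~(\ref{single0}), the disturbance of the entire single-pointer experiment is likewise at most $c$.

\subsection{Gaussian and qubit probes}
We first show that the pointer has to be changed. Suppose that $\langle e^{\eta|P|}\rangle<\infty$ for some $\eta>0$, which includes all Gaussian and all finite dimensional probes. Suppose that a pointer observable $Q$ of finite variance satisfies
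$\Tr(Q\sigma)=\Re\Tr(EA\rho)$ for all $\rho$, all $E$ and all $\|A\|\le1$.

Take a qubit with $A={\rm diag}(0,a)$, initial state $(x,y)$ and post-selected state $(1,1)/\sqrt2$. The assumption becomes
\begin{equation}
\langle x\phi+y\phi_a|Q|x\phi+y\phi_a\rangle=a\,\Re[y(x+y)^*].
\end{equation}
The coefficient of $x^*y$ gives $\langle Q\phi|\phi_a\rangle=a/2$ for $|a|\le1$. The left side is analytic in a strip around the real $a$ axis, so the equality holds for all real $a$. But the left side is bounded by $\|Q\phi\|$, which is a contradiction.

Hence such probes have no exact readout of this kind that is independent of the spectrum, at any $g\neq0$. The joint problem contains this one, since the other observables may be set to $\mathbb I$.

\subsection{Largest mode amplitudes}
Consider any pointer of strength $0<c<1$ with unit vectors $u,v$ such that $\langle u|\phi_a\rangle=\sqrt\alpha$ and $\langle v|\phi_a\rangle=\sqrt\beta\,a$ for $|a|\le1$. Taking the sum and the difference of the cases $a=\pm1$, the Cauchy--Schwarz inequality gives
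\begin{equation}
\alpha\le1-c,\qquad\beta\le c .
\end{equation}
These bounds hold even if only $A^2=\mathbb I$ is to be measured. By Eq.~(\ref{linear}), a flat pointer attains both for all observables at once.

Conversely, if both are attained, then $u$ and $v$ are the vectors in Eq.~(\ref{modes}), so that $\phi_1=\sqrt{1-c}\,u+\sqrt c\,v$. It follows that $\langle\phi_1|\phi_a\rangle=1-c(1-a)$. Translation and complex conjugation then give Eq.~(\ref{flat}). The flat pointers are therefore the only ones that attain both bounds.

\subsection{Number of runs}
We now ask how many runs $n$ are needed to estimate $w$ within $\epsilon\le1$, with failure probability $\delta\le1/8$. All three bounds below are proved in Appendix B. Put $m=\Tr(EW\rho W^\dagger)/p$. This is at most $1/p$, and it equals $|w|^2$ for pure pre- and post-selection.

For $N$ flat pointers with $c\le1/2$ and $m\le[(1-c)/c]^N$, it suffices to take
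\begin{equation}
\label{up}
n=O\!\left(\frac{\ln(1/\delta)}{p\,c^N\epsilon^2}\right).
\end{equation}
Here the pointers are measured jointly in the span of $|\bm0\rangle$ and $|\bm1\rangle$. For a single flat pointer with $c\le p/2$, it suffices to take
\begin{equation}
\label{up1}
n=O\!\left(\frac{\ln(1/\delta)}{p\,c\,\kappa_N^2\,\epsilon^2}\right).
\end{equation}
The constants are absolute. They do not depend on $N$, the dimension or the spectra.

For the converse, allow any pointer state $\Phi$ and any commuting $P_j$ in Eq.~(\ref{H}). Random couplings are included by letting the pointer carry the setting. The experimenter keeps the result of each post-selection test and the pointers of all runs, failed or successful, and may measure them all jointly. The estimator may be biased. Then, for $p\le1/4$ and $\epsilon\le1/4$, there are instances with commuting observables, $A_j^2=\mathbb I$ and $m\le1$ that require
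\begin{equation}
\label{low}
n\ge\frac{\ln[1/(4\delta)]}{64\,p\,q\,\epsilon^2},\qquad
q=\Big\|\prod_j\sin(gP_j)\,\Phi\Big\|^2 .
\end{equation}

For uncorrelated pointers of strength at most $c$, one for each observable, $q\le c^N$. Hence Eq.~(\ref{up}) is optimal in all of $N$, $c$, $p$, $\epsilon$ and $\delta$, up to an absolute constant. Arbitrary unknown spectra cost no more than the commuting two-valued case of Ref.~\cite{kpp}.

In general, $q$ is the probability that $N$ qubits in $|+\rangle^{\otimes N}$ are all flipped. It is therefore at most the total disturbance, that is, the largest probability of driving the system out of a pure initial state. Among all schemes of total disturbance at most $c$, Eq.~(\ref{up1}) is thus optimal up to a factor of order $\kappa_N^{-2}$.

\section{Application to the Hardy paradox}
In the Hardy setup \cite{hardy,aha02} each of two particles takes an overlapping arm $O$ or a non-overlapping arm $NO$. The pre- and post-selected states are
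\begin{align}
|\chi_i\rangle&=\tfrac1{\sqrt3}\big(|O,NO\rangle+|NO,O\rangle+|NO,NO\rangle\big),\nonumber\\
|\chi_f\rangle&=\tfrac12\big(|O\rangle-|NO\rangle\big)\otimes\big(|O\rangle-|NO\rangle\big),
\end{align}
so that $p=1/12$. The joint weak probabilities of $(O,O)$, $(O,NO)$, $(NO,O)$ and $(NO,NO)$ are $0$, $1$, $1$ and $-1$. For the pointer observables used in Ref.~\cite{kpp}, the last reading loses its negative sign as the coupling grows. We take $A_1$ and $A_2$ to be the projectors on the two non-overlapping arms.

\subsection{Using two pointers}
Both single weak values vanish. By Eq.~(\ref{main}), the part of the post-selected pointer state in the four modes $|S\rangle$ is
\begin{equation}
\langle\chi_f|\chi_i\rangle\big[(1-c)|e_0e_0\rangle-c\,|e_1e_1\rangle\big].
\end{equation}
Hence $\langle X_1X_2-Y_1Y_2\rangle_f/\langle\Pi_1\Pi_2\rangle_f=-4c/(1-c)$, and Eq.~(\ref{two}) gives $w=-1$ for every $c$.

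\subsection{Using a single pointer}
Here $\langle e_2|\phi_a\rangle=\sqrt{3c}\,(a^2-1)/2$, and only the relative sign of the two couplings matters. In units of $\langle\chi_f|\chi_i\rangle$, the three occupied configurations have amplitudes $1,1,-1$.

For equal signs they displace the pointer by $|a|=\frac12,\frac12,1$, and the amplitude of $e_2$ is $-\frac34\sqrt{3c}$. For opposite signs the displacements are $|a|=\frac12,\frac12,0$, and the amplitude is $-\frac14\sqrt{3c}$. Half the difference is $-\sqrt c\,\kappa_2$, so Eq.~(\ref{singleN}) again gives $w=-1$. The negative joint weak probability is thus recorded by one pointer, with the same value at every coupling.

\section{Summary and Conclusions}
We have shown that a flat pointer, read in two fixed modes, makes the lowest order theory of joint weak measurement exact. The result holds for any number of bounded observables, whatever their spectra and commutators, for mixed pre- and post-selection, and for any strength. A single pointer is sufficient if the signs of the couplings are varied. Gaussian and qubit probes cannot provide such a readout, and in the regime of Eq.~(\ref{up}) no uncorrelated pointers of the same strength can reduce the worst-case number of runs by more than a constant factor.

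The scheme needs a known bound on the observables, and it needs projections on spatial modes in place of position or momentum readings. The local readout (\ref{readout}) is exact, but we have proved the optimal number of runs only for a joint measurement of the pointers. For a single pointer, we have not determined whether the factor $\kappa_N^{-2}$ is necessary.

\appendix
\section{Proof of Eq.~(\ref{rule})}
Divide $[0,T]$ into $M$ equal intervals $I_l$. Put $\tau_{jl}=\int_{I_l}h_j\,dt$, and define $B_{jl}$ by
\begin{equation}
\tau_{jl}B_{jl}=\int_{I_l}h_j(t)A_j(t)\,dt ,
\end{equation}
with $B_{jl}=0$ if $\tau_{jl}=0$. Then $B_{jl}$ is Hermitian, $\|B_{jl}\|\le1$, $\tau_{jl}=O(1/M)$ and $\sum_l\tau_{jl}=1$. By the spectral theorem there is a Hermitian $B'_{jl}$ with finite spectrum in $[-1,1]$ and $\|B'_{jl}-B_{jl}\|\le1/M$. Let
\begin{equation}
U_M(\bm k)=\prod_{l}\prod_j e^{-ig\tau_{jl}k_jB'_{jl}},
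\end{equation}
with later intervals to the left.

Let $\bm k$ range over a bounded subset of $\mathbb C^N$. The exact propagator over $I_l$ and the $l$th factor of $U_M$ both equal
$\mathbb I-ig\sum_jk_j\tau_{jl}B_{jl}+O(M^{-2})$, and both have norm $1+O(1/M)$. A telescoping sum gives $\|U_M(\bm k)-U(\bm k)\|=O(1/M)$, uniformly on the set.

Inserting the spectral decompositions of the $B'_{jl}$ gives a finite sum
\begin{equation}
U_M(\bm k)=\sum_\nu C_\nu\,e^{-ig\bm a_\nu\cdot\bm k},
\end{equation}
where the $C_\nu$ are products of spectral projectors. Each component of $\bm a_\nu$ is an average of eigenvalues with weights $\tau_{jl}$, so $\bm a_\nu\in[-1,1]^N$. By Eq.~(\ref{hyp}),
\begin{align}
\langle u|U_M(\bm P)|\Phi\rangle&=\sum_\nu C_\nu R(\bm a_\nu)\nonumber\\
&=R\!\left(\tfrac ig\partial_{\bm k}\right)U_M(\bm k)\big|_{\bm k=0}.
\end{align}
Now let $M\to\infty$. For real $\bm k$ both $U_M(\bm k)$ and $U(\bm k)$ are unitary. Dominated convergence in the joint spectral representation of the $P_j$ then shows that $U_M(\bm P)\to U$ strongly. On the right side, the derivatives at $\bm k=0$ converge by Cauchy's formula. This proves Eq.~(\ref{rule}).

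\section{Proofs of Eqs.~(\ref{up})--(\ref{low})}
\subsection{Upper bounds}
In both schemes there are orthonormal pointer vectors $u,v$ and a recorded sign $s$ such that
\begin{equation}
\langle u|\sigma|u\rangle=\alpha p,\qquad
\overline{s\langle v|\sigma|u\rangle}=\sqrt{\alpha\beta}\,p\,w .
\end{equation}
Put $b=\overline{\langle v|\sigma|v\rangle}$. Positivity of $\sigma$ and the Cauchy--Schwarz inequality give $\beta p|w|^2\le b$.

For $N$ pointers, $(u,v)=(\bm0,\bm1)$, $s=1$, $\alpha=(1-c)^N$, $\beta=c^N$ and $b=\beta pm$. For one pointer, $(u,v)=(e_0,e_N)$, $s=s_1\cdots s_N$, $\alpha=1-c$ and $\beta=c\kappa_N^2$. In that case $b\le c$, because Eq.~(\ref{single0}) leaves a total probability $c$ for the modes orthogonal to $e_0$. Under the conditions stated with Eqs.~(\ref{up}) and (\ref{up1}), both schemes satisfy $\beta\le\alpha$ and $b\le\alpha p$.

Use three groups of $n_0$ runs, and record zero whenever the post-selection fails. In the first group measure $|u\rangle\langle u|$, with sample mean $Z_0$. In the other two measure the Hermitian operators $X_{uv}$ and $Y_{uv}$ defined by $X_{uv}+iY_{uv}=2|u\rangle\langle v|$, and multiply the outcomes by $s$. Call their sample means $X_0$ and $Y_0$. The estimator is
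\begin{equation}
\hat w=\sqrt{\frac\alpha\beta}\;\frac{X_0+iY_0}{2Z_0},
\end{equation}
with $\hat w=0$ if $Z_0=0$.

The variable $\Delta=(X_0+iY_0)/2-\sqrt{\beta/\alpha}\,wZ_0$ has mean zero. The outcomes of $X_{uv}$ and $Y_{uv}$ have second moment $\alpha p+b$, and the groups are independent. Therefore
\begin{equation}
\mathbb E|\Delta|^2\le\frac{(\alpha p+b)/2+\beta p|w|^2}{n_0}\le\frac{\alpha p+3b}{2n_0}.
\end{equation}
By Chebyshev's inequality, $Z_0<\alpha p/2$ has probability at most $4/(n_0\alpha p)$. Otherwise $|\hat w-w|^2\le4|\Delta|^2/(\alpha\beta p^2)$. Thus
\begin{align}
\Pr\big(|\hat w-w|>\epsilon\big)&\le\frac4{n_0\alpha p}+\frac{2(\alpha p+3b)}{n_0\alpha\beta p^2\epsilon^2}\nonumber\\
&\le\frac{12}{n_0\beta p\epsilon^2}.
\end{align}
The first line holds without the conditions $\beta\le\alpha$ and $b\le\alpha p$.

With $n_0\ge96/(\beta p\epsilon^2)$, the error exceeds $\epsilon/\sqrt2$ with probability at most $1/4$. Repeat the procedure $O(\ln(1/\delta))$ times and take the medians of the real and imaginary parts. By Hoeffding's inequality the error is then at most $\epsilon$ with probability at least $1-\delta$. This proves Eqs.~(\ref{up}) and (\ref{up1}).

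\subsection{Lower bound}
We construct two instances that are hard to distinguish. We may take $\Phi$ to be pure, since access to a purification can only help the experimenter. The system consists of $N$ qubits, with $A_j=\sigma_z^{(j)}$, and one flag qubit. Put $\lambda=2\epsilon$ and $p'=p(1+\lambda^2)<1/2$. Let $\psi_\pm$ be the projectors on the vectors $|+\rangle^{\otimes N}\pm\lambda|-\rangle^{\otimes N}$, and let $\omega$ be any fixed state of the $N$ qubits. Choose
\begin{align}
E&=(|+\rangle\langle+|)^{\otimes N}\otimes|0\rangle\langle0|,\nonumber\\
\rho_\pm&=p'\psi_\pm\otimes|0\rangle\langle0|\nonumber\\
&\quad+\big[p'\psi_\mp+(1-2p')\omega\big]\otimes|1\rangle\langle1| .
\end{align}
Both instances have $\Tr(E\rho_\pm)=p$ and $m=\lambda^2\le1$. Their joint weak values are $\pm2\epsilon$, so an estimate within $\epsilon$ identifies the sign.

Since $U=\prod_j(\cos gP_j-i\sigma_z^{(j)}\sin gP_j)$, the pointer state in a successful run is $\sigma_\pm=p|\xi_\pm\rangle\langle\xi_\pm|$, where
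\begin{equation}
\xi_\pm=\Big[\prod_j\cos gP_j\pm\lambda(-i)^N\prod_j\sin gP_j\Big]\Phi .
\end{equation}
The reduced state of the $N$ qubits is the same for both signs, and hence so is the unconditioned pointer state $\sigma_{\rm tot}$. That reduced state contains $p'(\psi_++\psi_-)$. Projecting this part on $|+\rangle^{\otimes N}$ after the coupling gives $\sigma_++\sigma_-$, so $G=\sigma_{\rm tot}-\sigma_+-\sigma_-\ge0$. A failed run leaves the pointer in $\sigma_{\rm tot}-\sigma_\pm=\sigma_\mp+G$.

Let $\zeta$ be a purification of $G$, and form the unit vectors
\begin{equation}
\Omega_\pm=\sqrt p\,\xi_\pm\oplus\sqrt p\,\xi_\mp\oplus\zeta .
\end{equation}
The complete record of a run is obtained from $\Omega_\pm$ by a channel that does not depend on the sign. The channel determines the summand, reports success for the first and failure for the others, and discards the purifying system.

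Now $\|\Omega_+-\Omega_-\|^2=8p\lambda^2q$, and so
\begin{equation}
|\langle\Omega_+|\Omega_-\rangle|\ge1-16pq\epsilon^2\ge e^{-32pq\epsilon^2},
\end{equation}
where we used $16pq\epsilon^2\le1/4$. By the Helstrom bound \cite{helstrom}, two pure states can be distinguished with error probability at most $\delta\le1/2$ only if their squared overlap is at most $4\delta(1-\delta)$. Applied to $\Omega_\pm^{\otimes n}$, this gives $e^{-64npq\epsilon^2}\le4\delta$, which is Eq.~(\ref{low}).

\end{document}
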